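\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\en}{\mathsf e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Stable blowup for the fractional harmonic map heat flow]{Stable self-similar blowup for the fractional harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the gradient flow of the $\dot H^s$-energy, $0<s<1$, for maps from $\R^d$ into a round sphere. For maps from the line into the circle and $s$ slightly below the critical value $\frac12$, we construct a smooth self-similar blowup solution and prove that it is asymptotically stable, with no symmetry assumed on the perturbation. This gives an open set of blowup data in every homotopy class. The spectral problem is solved by an explicit intertwining operator which removes both symmetry modes. By a separate argument, we show that finite time blowup occurs in the entire supercritical range $d>2s$, and we bound the lifespan in terms of the energy.
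\end{abstract}
\maketitle

\section{Introduction}

Let $0<s<1$. This paper is concerned with the equation
\begin{equation}\label{Eq:Flow}
\partial_tu+(-\Delta)^su=\en(u)\,u,\qquad \en(u)(x):=\frac12\int_{\R^d}|u(x+h)-u(x)|^2K(h)\,dh,
\end{equation}
for maps $u:[0,T)\times\R^d\to\Sp^n$, where $K(h)=c_{d,s}|h|^{-d-2s}$ is the kernel of $(-\Delta)^s$. It is the $L^2$-gradient flow of the energy
\[
E(u)=\tfrac12\|u\|_{\dot H^s}^2=\tfrac12\int_{\R^d}\en(u)\,dx,
\]
whose critical points are the fractional harmonic maps, see \cite{DR}. The rescaling $u_\la(t,x)=u(t/\la^{2s},x/\la)$ preserves \eqref{Eq:Flow} and multiplies the energy by $\la^{d-2s}$. The problem is therefore critical for $d=1$, $s=\frac12$, and supercritical for $d>2s$.

For the classical flow, $s=1$, supercritical singularities are studied by means of Struwe's monotonicity formula \cite{St88}, and self-similar solutions are found by solving an ODE. For \eqref{Eq:Flow} no such formula is known, see \cite{HSSW}, and the profile equation is nonlocal even under symmetry. We address two basic questions: whether \eqref{Eq:Flow} has a stable self-similar blowup mechanism, and for which $(d,s)$ singularities form.

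\subsection{The main results}
We call $u_0:\R^d\to\Sp^n$ \emph{admissible} if $u_0-p\in H^\infty(\R^d)$ for some $p\in\Sp^n$. Such data have a unique maximal smooth solution (Proposition \ref{Prop:LWP}). Let
\[
X:=\dot H^{s+\frac18}(\R)\cap\dot H^{s+1}(\R),
\]
regarded as a space of real functions modulo constants.

\begin{theorem}\label{Thm:Main}
Let $d=n=1$. There is $s_0<\frac12$ such that the following holds for $s_0<s<\frac12$.
\begin{enumerate}
\item[(i)] There are $b>0$ and an odd, nonconstant $\Theta\in C^\infty(\R)\cap X$ such that
\[
u(t,x)=e^{i\Theta(x/\la_T(t))},\qquad \la_T(t):=\big(2sb\,(T-t)\big)^{\frac1{2s}},
\]
solves \eqref{Eq:Flow} for $t<T$. As $s\to\frac12$, we have $b/(1-2s)\to\frac12$ and $\|\Theta-2\arctan\|_X\to0$.
\item[(ii)] There are $\delta,\gamma>0$ such that for every admissible $u_0=e^{i\theta_0}$ with $\|\theta_0-\Theta\|_X<\delta$ the solution blows up at a finite time $T$. Moreover, for some $x_*,\theta_*\in\R$,
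\[
u(t,x)=e^{i[\theta_*+\Theta(y)+\psi(t,y)]},\qquad y=\frac{x-x_*}{\la_T(t)},
\]
where $\|\psi(t)\|_X+|\psi(t,0)|\lesssim(T-t)^\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The space $C_c^\infty(\R)$ is dense in $X$, and the $X$-norm of a smooth step function $\chi(x/R)$ tends to zero as $R\to\infty$. Hence the open set in (ii) contains admissible data of every degree, including degree zero.
\end{remark}

The second result covers all supercritical parameters. Let $n=d$, $p=(0,\dots,0,1)$ and $\omega=x/|x|$. A map is \emph{corotational} if it has the form $(g\,\omega,h)$ with $g,h$ radial.

\begin{theorem}\label{Thm:All}
Let $0<s<1$ and $d>2s$. Let $u_0=(g_0\,\omega,h_0):\R^d\to\Sp^d$ be corotational, with $u_0-p\in H^\infty$, $g_0\geq0$ and $u_0(0)=-p$. Then the solution blows up at a time
\[
T\leq C\,E(u_0)^{\frac{2s}{d-2s}},
\]
in the sense that $\limsup_{t\to T}\|\nabla u(t)\|_{L^\infty}=\infty$. The gradient blows up only at the origin:
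\begin{equation}\label{Eq:Grad}
|\nabla u(t,x)|\leq C\big(|x|^{-1}+t^{-\frac1{2s}}\big).
\end{equation}
The constant $C$ depends only on $d$ and $s$.
\end{theorem}

\begin{remark}
Theorem \ref{Thm:Main} is perturbative in $s$. Theorem \ref{Thm:All} is not, but it gives neither the rate nor the profile of the blowup.
\end{remark}

\subsection{Related results}
For $s=1$, finite time blowup was proved by Coron and Ghidaglia \cite{CG} and Chen and Ding \cite{CD} for $d\geq3$, and by Chang, Ding and Ye \cite{CDY} for $d=2$. Fan \cite{Fan} constructed self-similar solutions for $3\leq d\leq6$. Stable self-similar blowup for $d=3$, within the corotational class, is due to Biernat, Donninger and Sch\"orkhuber \cite{BD,BDS}.

For $s<1$, global weak solutions were constructed in \cite{PG,SSW}. Most other work concerns $s=\frac12$. Small data in critical spaces are treated in \cite{MS,KM}, and the critical flow on the circle in \cite{We,St24}. Sire, Wei and Zheng \cite{SWZ} obtained infinite time blowup for maps $\R\to\Sp^1$ and conjectured that finite time blowup is impossible there. Global existence in that setting has recently been announced in \cite{Glob}. Our theorems show that it fails for every $s<\frac12$. The occurrence of finite time singularities is raised as an open question in \cite{KMS}. The partial regularity results \cite{HSSW,DHSW} concern a different flow, built on $(\partial_t-\Delta)^s$. We know of no earlier self-similar blowup solution of \eqref{Eq:Flow}, for any $d$ and any $s<1$.

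\subsection{Outline of the proofs}
For $s=\frac12$ the map $e^{iQ}$, $Q=2\arctan$, is stationary. We look for $\Theta$ near $Q$, with $b$ of size $1-2s$. The idea of letting a critical soliton shrink slowly in a slightly supercritical problem comes from work on the Schr\"odinger equation \cite{MRS,BMR}.

The linearization at $Q$ has no spectral gap, and translation and scaling give it a two-dimensional kernel modulo constants (for nondegeneracy, see \cite{LS}). As in \cite{GS}, we work in intersections of homogeneous Sobolev spaces, where the similarity drift is dissipative, and we remove the symmetry modes by passing to a partner operator. Here the partner is the free operator $|D|$. The intertwiner, given in Section \ref{Sec:Lin}, is the backward shift of the Hardy space, an operator familiar from the Benjamin--Ono equation \cite{GK}. Existence and stability of the profile then follow from one energy estimate, see Sections \ref{Sec:Prof} and \ref{Sec:Stab}.

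Theorem \ref{Thm:All} is proved in Section \ref{Sec:All}. We obtain \eqref{Eq:Grad} from a nonlinear maximum principle in the spirit of \cite{CV}, with a weight modelled on classical gradient estimates for maps into a hemisphere \cite{Ch}. A barrier and a localized Pohozaev identity then show that the region where $u$ is far from $p$ shrinks from radius $R$ to radius $R/2$ in time $O(R^{2s})$.

\subsection{Notation and conventions}
We write $A=(-\Delta)^s$, $|D|=(-\Delta)^{1/2}$, $\Lambda=x\cdot\nabla$ and $\delta_hf=f(\cdot+h)-f$. The norm of $\dot H^\sigma$ is $\|\cdot\|_\sigma$, the $L^2$-pairing is $\langle\cdot,\cdot\rangle$, and $\hat f(\xi)=\int e^{-ix\xi}f\,dx$.

In Sections \ref{Sec:Funct}--\ref{Sec:Stab} we have $d=1$, and we set
\[
\eps:=1-2s\in(0,\tfrac1{20}],\qquad b\in[\tfrac\eps4,\eps],\qquad q(x):=\frac1{1+x^2}.
\]
Up to and including Proposition \ref{Prop:Decay}, implicit constants are independent of $\eps$ and $b$, and $o(1)$ refers to $\eps\to0$, uniformly in $b$.

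\section{The equation in similarity variables}\label{Sec:Sim}

We first record the local theory, which is proved in Appendix \ref{App}. Put
\[
[u]^2:=\int\|\delta_hu\|_{L^\infty}^2K(h)\,dh.
\]

\begin{proposition}\label{Prop:LWP}
For admissible $u_0$, equation \eqref{Eq:Flow} has a unique maximal solution with $u-p\in C^\infty([0,T);H^\infty)$. It takes values in $\Sp^n$, and its energy is nonincreasing. If $T<\infty$, then $\limsup_{t\to T}[u(t)]=\infty$.
\end{proposition}

Note that $[u]\lesssim\|\nabla u\|_{L^\infty}^s$ for sphere-valued $u$. If $n=1$ and $u=e^{i\theta}$, then \eqref{Eq:Flow} reads
\[
\partial_t\theta=\mc T(\theta):=-\operatorname{Im}(\bar uAu)=\mathrm{p.v.}\int\sin(\delta_h\theta)K(h)\,dh .
\]
Let $d=1$. Given $t_0,x_0$ and $\la_0>0$, we introduce
\begin{equation}\label{Eq:Sim}
t=t_0+\la_0^{2s}\,\frac{1-e^{-2sb\tau}}{2sb},\qquad \Psi(\tau,y)=\theta(t,x_0+\la_0e^{-b\tau}y).
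\end{equation}
Then $\partial_\tau\Psi=\mc T(\Psi)-b\Lambda\Psi$. Self-similar solutions thus correspond to solutions of
\begin{equation}\label{Eq:Prof}
\mc T(\Theta)=b\Lambda\Theta .
\end{equation}

Let $Q=2\arctan$. We have $e^{iQ}=-1+2(1-ix)^{-1}$ and $A(1-ix)^{-1}=\Gamma(1+2s)(1-ix)^{-1-2s}$. With $\eps=1-2s$, this gives
\begin{equation}\label{Eq:TQ}
\mc T(Q)=2\Gamma(2-\eps)\,q^{1-\frac\eps2}\sin(\eps\arctan x)=\eps\,qQ+O_{H^2}(\eps^2).
\end{equation}
The symmetry modes of $Q$ are $z_1:=Q'=2q$ and $z_2:=\Lambda Q=2xq$. One computes
\begin{equation}\label{Eq:Int}
\langle qQ,z_2\rangle=\pi,\qquad\langle z_2,z_2\rangle=2\pi .
\end{equation}

\section{Functional setup}\label{Sec:Funct}

\subsection{Spaces}
We work with real functions of growth $o(|x|)$, modulo constants. Such a function is determined by its Fourier transform on $\xi>0$. Equations are tested against the class $\mc D$ of Schwartz functions whose Fourier transform vanishes near the origin. For $k\in\{1,2\}$ we define Hilbert spaces $Y,X,V$ by
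\[
\|\vp\|_Y^2=\|\vp\|_{\frac18}^2+\|\vp\|_k^2,\qquad\|\vp\|_X=\|A^{\frac12}\vp\|_Y,\qquad\|\vp\|_V=\|A\vp\|_Y .
\]
We use $k=2$ to construct the profile. For stability we use $k=1$, which gives the space $X$ of Theorem \ref{Thm:Main}. Functions with $\hat\vp\in C_c^\infty(\R\setminus\{0\})$ are dense in all three spaces. Since $s\geq\frac38+\frac1{10}$, we have $\|Q\|_X\lesssim1$. We also set
\[
\tn\vp^2:=\eps\|\vp\|_X^2+\|\vp\|_V^2,\qquad\|\vp\|_*:=\|\vp\|_{\frac98}+\|\vp\|_{k+\frac14}.
\]
Interpolation gives
\begin{equation}\label{Eq:Interp}
\|\vp\|_*\lesssim\min\{\|\vp\|_X,\|\vp\|_V\},\qquad
\|\vp\|_{s+\frac14}\leq\eps^{-\frac38}\tn\vp,\qquad
\|\vp\|_{s+\frac12}\leq\eps^{-\frac18}\tn\vp .
\end{equation}
For $\vp\in X$ we have $|\delta_h\vp|\lesssim\min\{|h|^{\frac12},|h|^{s+\frac12}\}\|\vp\|_X$. Hence the integrals defining $A\vp$ and $\mc T(\vp)$ converge absolutely, and
\begin{equation}\label{Eq:Point}
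\|\mc T(\theta+\vp)-\mc T(\theta)\|_{L^\infty}\leq C_\eps\|\vp\|_X .
\end{equation}

\subsection{The free operator}

\begin{lemma}\label{Lem:Free}
\emph{(a)} For $F\in Y$ there is a unique $v\in X\cap V$ with $(A+b\Lambda)v=F$. It depends continuously on $b$, and
\[
\tn v+b\|\Lambda v\|_Y\lesssim\|F\|_Y .
\]
\emph{(b)} For $v_0\in X$ and $F\in C([0,\tau_1];Y)$, the problem $\partial_\tau v+(A+b\Lambda)v=F$, $v(0)=v_0$, has a unique solution in $C([0,\tau_1];X)$. It lies in $L^2(0,\tau_1;V)$ and satisfies, in integrated form,
\begin{equation}\label{Eq:Energy}
\tfrac12\tfrac d{d\tau}\|v\|_X^2+\tfrac1{40}\tn v^2\leq\|F\|_Y\|v\|_V .
\end{equation}
\end{lemma}

\begin{proof}
We have $\widehat{\Lambda v}=-(\xi\hat v)'$, so that $\langle\Lambda v,v\rangle_{\dot H^\sigma}=(\sigma-\frac12)\|v\|_\sigma^2$. Consequently
\[
\langle(A+b\Lambda)v,v\rangle_X\geq\|v\|_V^2+\tfrac b{10}\|v\|_X^2\geq\tfrac1{40}\tn v^2,\qquad|\langle F,v\rangle_X|\leq\|F\|_Y\|v\|_V .
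\]
In (a), any solution has $\hat v\in H^1_{\rm loc}(0,\infty)$, and the integration by parts is justified with cutoffs $\chi(j^{-1}\log\xi)$, $j\to\infty$. This proves uniqueness and the bound on $\tn v$. The equation then bounds $b\Lambda v$. If $\hat F\in C_c^\infty(\R\setminus\{0\})$, integrate the ODE for $\hat v$ starting from $\xi=\infty$. The solution vanishes for large $\xi$ and is $O(1/\xi)$ near zero, so $v\in X\cap V$. Existence follows by density. A dilation conjugates $A+b\Lambda$ to $b(A+\Lambda)$, and dilations are strongly continuous on $Y,X,V$. This gives continuity in $b$.

In (b), $\hat v$ solves a transport equation on $\xi>0$ with complete characteristics, which gives uniqueness. For data that are smooth and compactly supported in $\xi>0$, the solution has the same property and satisfies \eqref{Eq:Energy}. The general case follows by density.
\end{proof}

\section{Linear theory}\label{Sec:Lin}

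The linearization of $\mc T$ is $D\mc T(\theta)\vp=\int\cos(\delta_h\theta)\,\delta_h\vp\,K\,dh$. Since $1-\cos\delta_hQ(x)=2h^2q(x)q(x+h)$, we have
\[
L_\eps:=-D\mc T(Q)=A-\mc W_\eps,\qquad
\mc W_\eps\vp(x)=-2c_{1,s}\,q(x)\int q(x+h)\,\delta_h\vp(x)\,|h|^\eps\,dh .
\]
The same formulas with $s=\frac12$ and $c_{1,1/2}=1/\pi$ define
\[
L_0=|D|-\mc W_0,\qquad \mc W_0\vp=2q\Big(\vp-\frac1\pi\int q\vp\Big).
\]

\begin{lemma}\label{Lem:W}
We have $\|\mc W_\eps\vp\|_{H^k}+\eps^{-1}\|(\mc W_\eps-\mc W_0)\vp\|_{H^k}\lesssim\|\vp\|_*$.
\end{lemma}

\begin{proof}
Let $\|\vp\|_*=1$ and $\rho(h)=|h|^{\frac18}+|h|^{-\frac18}$. Both $|h|^\eps$ and $\eps^{-1}\big|c_{1,s}|h|^\eps-\frac1\pi\big|$ are $O(\rho(h))$. By Sobolev embedding, $\|\vp^{(j)}\|_{L^4}\lesssim1$ for $1\leq j\leq k$, and hence $|\delta_h\vp|\lesssim|h|^{3/4}$. Differentiate under the integral at most $k$ times and use $|q^{(j)}|\lesssim q$. The terms in which $\vp$ is not differentiated are $O((1+|x|)^{-9/8})$. By H\"older's inequality, the others are $O\big((1+|x|)^{-15/8}(1+|\vp^{(j)}(x)|)\big)$. All of these are bounded in $L^2$.
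\end{proof}

\subsection{Removal of the symmetry modes}
Define $\mc M:=1-\mc G$ and $\mc M^+$ by the following formulas on $\xi>0$:
\[
\widehat{\mc G\vp}(\xi)=2\int_\xi^\infty e^{\xi-\eta}\hat\vp(\eta)\,d\eta,\qquad
\widehat{\mc M^+v}(\xi)=\hat v(\xi)-2\int_1^\xi e^{\eta-\xi}\hat v(\eta)\,d\eta .
\]
These operators preserve parity. The transpose of $\mc G$ preserves $\mc D$, so $\mc M$ also acts on tempered distributions modulo polynomials. On the Fourier side,
\begin{equation}\label{Eq:Rule}
\mc M:\ (1-\partial_\xi)w\longmapsto-(1+\partial_\xi)w
\end{equation}
for any $w$ of at most polynomial growth at infinity. We fix linear functionals $\ell=(\ell_1,\ell_2)$, given by pairing with elements of $\mc D$, such that $\ell_i(z_j)=\delta_{ij}$.

\begin{lemma}\label{Lem:M}
Let $Z$ be one of $Y,X,V$. Then $\mc M$ and $\mc M^+$ are bounded on $Z$, $\mc M\mc M^+=1$, and $\ker\mc M=\operatorname{span}\{z_1,z_2\}$. If $\mc M\vp\in Z$, then $\vp\in Z$ and
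\begin{equation}\label{Eq:Coerc}
\|\vp\|_Z\lesssim\|\mc M\vp\|_Z+|\ell(\vp)| .
\end{equation}
Furthermore, $\mc ML_0=|D|\mc M$.
\end{lemma}

\begin{proof}
Boundedness on $\dot H^\sigma$, $0<\sigma\leq3$, follows from Young's inequality. Here one uses $\xi\leq\eta$ when the integration runs over $\eta\geq\xi$, and $\xi\leq\eta(1+\xi-\eta)$ when $1\leq\eta\leq\xi$.

For $w=\int_1^\xi e^{\eta-\xi}\hat v\,d\eta$ we have $w+w'=\hat v$ and $\widehat{\mc M^+v}=w'-w$. So \eqref{Eq:Rule} gives $\mc M\mc M^+=1$. If $\mc M\vp=0$, then $w=\frac12\widehat{\mc G\vp}$ satisfies $w-w'=\hat\vp=2w$. Hence the kernel consists of the $\vp$ with $\hat\vp=ce^{-\xi}$, $c\in\mathbb C$, that is, of $\operatorname{span}\{z_1,z_2\}$. Since $\vp-\mc M^+\mc M\vp$ lies in the kernel, \eqref{Eq:Coerc} follows.

By density, it suffices to prove the last identity for $\hat\vp\in C_c^\infty(\R\setminus\{0\})$. From $\hat q=\pi e^{-|\xi|}$ we get
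\begin{equation}\label{Eq:W0}
\widehat{\mc W_0\vp}(\xi)=\int_0^\infty\big(e^{-|\xi-\eta|}-e^{-\xi-\eta}\big)\hat\vp(\eta)\,d\eta=:2w(\xi),\qquad\xi>0 .
\end{equation}
Thus $\hat\vp=w-w''$, and by \eqref{Eq:Rule}, $\widehat{\mc M\vp}=-(1+\partial_\xi)^2w$. Moreover,
\[
\widehat{L_0\vp}=\xi(w-w'')-2w=(1-\partial_\xi)\big[\xi(w+w')-w\big].
\]
Using \eqref{Eq:Rule} again, $\widehat{\mc ML_0\vp}=-(1+\partial_\xi)[\xi(w+w')-w]=-\xi(1+\partial_\xi)^2w$.
\end{proof}

The intertwining relation survives for $\eps>0$, up to a small error.

\begin{proposition}\label{Prop:Inter}
On $X$ and on $V$ we have
\[
\mc M(L_\eps+b\Lambda)=(A+b\Lambda)\mc M+\mc R,\qquad\|\mc R\vp\|_Y\lesssim\eps\|\vp\|_* .
\]
The functional $\langle\cdot,z_2\rangle$ is bounded on $Y$, and $|\langle L_\eps\vp,z_2\rangle|\lesssim\eps\|\vp\|_V$.
\end{proposition}

\begin{proof}
We may assume $\hat\vp\in C_c^\infty(\R\setminus\{0\})$. Lemma \ref{Lem:M} gives
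\[
\mc R=\mc M(\mc W_0-\mc W_\eps)-[\mc G,A-|D|]-b[\mc G,\Lambda].
\]
Lemma \ref{Lem:W} handles the first term. Let $a(\xi)=\xi^{1-\eps}-\xi$. On the Fourier side, the two commutators have the kernels
\[
2e^{\xi-\eta}\big(a(\eta)-a(\xi)\big)\quad\text{and}\quad2e^{\xi-\eta}(1+\xi-\eta),\qquad\eta>\xi>0 .
\]
We have $|a'(\xi)|\lesssim\eps(\xi^{1/4}+\xi^{-1/4})$. Hence the first kernel divided by $\eps$, and the second kernel, are both $O\big(e^{\xi-\eta}(1+\eta-\xi)(1+\eta)^{1/4}\big)$. By Young's inequality, the range $\eta\geq1$ contributes $O(\|\vp\|_{k+1/4})$ to the $Y$-norm. For $\eta\leq1$ we use Hardy's inequality
\[
\Big\|\xi^{\frac18}\int_\xi^1|\hat\vp|\,d\eta\Big\|_{L^2(0,1)}\lesssim\|\vp\|_{\frac98}.
\]
This proves the bound on $\mc R$, and also
\begin{equation}\label{Eq:Comm}
\|[\mc G,\Lambda]\vp\|_Y\lesssim\|\vp\|_* .
\end{equation}

On $\xi>0$, $\hat z_2$ is a multiple of $e^{-\xi}$, so $\langle\cdot,z_2\rangle$ is bounded on $Y$. The operator $L_0$ is symmetric, and formula \eqref{Eq:W0} shows that $L_0z_2=0$. Therefore $\langle L_\eps\vp,z_2\rangle=\langle(L_\eps-L_0)\vp,z_2\rangle$. The last claim follows from Lemma \ref{Lem:W}, the bound $|a(\xi)|\lesssim\eps\,\xi^{2s}(\xi^{1/8}+\xi^{-1/8})$ and the Cauchy--Schwarz inequality.
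\end{proof}

\section{Nonlinear estimates}

\begin{lemma}\label{Lem:N}
Let $\theta_1,\theta_2$ lie in a bounded subset of $X$, and put $\vp=\theta_1-\theta_2$. Then
\[
\big\|\big(D\mc T(\theta_1)-D\mc T(\theta_2)\big)\psi\big\|_{H^k}\lesssim\min\big\{\|\vp\|_X\|\psi\|_X,\ \eps^{-\frac34}\tn\vp\,\tn\psi\big\}.
\]
\end{lemma}

\begin{proof}
The function to be estimated is
\[
-\int m_h\,\delta_h\vp\,\delta_h\psi\,K\,dh,\qquad m_h=\int_0^1\sin\delta_h(\theta_2+r\vp)\,dr .
\]
We have $|m_h|\leq1$, and $m_h'$ is bounded in $H^{k-1}$ uniformly in $h$. So multiplication by $m_h$ is uniformly bounded on $H^k$. By the Moser product inequality,
\[
\|\delta_h\vp\,\delta_h\psi\|_{H^k}\lesssim\|\delta_h\vp\|_{L^4}\|\delta_h\psi\|_{L^4}+\|\delta_h\vp^{(k)}\|_{L^2}\|\delta_h\psi\|_{L^\infty}+\|\delta_h\vp\|_{L^\infty}\|\delta_h\psi^{(k)}\|_{L^2}.
\]
We integrate in $h$ and use the Besov embedding
\begin{equation}\label{Eq:Besov}
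\Big(\int\|\delta_hf\|_{L^r}^2K\,dh\Big)^{\frac12}\lesssim\|f\|_{s+\frac12-\frac1r},\qquad2\leq r\leq\infty .
\end{equation}
This yields the bound
\[
\|\vp\|_{s+\frac14}\|\psi\|_{s+\frac14}+\|\vp\|_{s+k}\|\psi\|_{s+\frac12}+\|\vp\|_{s+\frac12}\|\psi\|_{s+k}.
\]
Each of these norms is controlled by the $X$-norm. The second estimate follows from \eqref{Eq:Interp} and $\|\cdot\|_{s+k}\leq\eps^{-1/2}\tn\cdot$.
\end{proof}

We write $\mc N_\theta(\vp):=\mc T(\theta+\vp)-\mc T(\theta)-D\mc T(\theta)\vp$. Since $H^k\subset Y$, the lemma gives, on bounded subsets of $X$,
\begin{equation}\label{Eq:N}
\|\mc N_\theta(\vp)\|_Y\lesssim\|\vp\|_X^2,\qquad
\|\mc N_\theta(\vp)-\mc N_\theta(\tilde\vp)\|_Y\lesssim\eps^{-\frac34}\big(\tn\vp+\tn{\tilde\vp}\big)\tn{\vp-\tilde\vp}.
\end{equation}

\section{Construction of the profile}\label{Sec:Prof}

In this section $k=2$.

\begin{proposition}\label{Prop:Prof}
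For small $\eps$, equation \eqref{Eq:Prof} has an odd solution $\Theta=Q+\vp$ with
\[
b=\big(\tfrac12+o(1)\big)\eps,\qquad\tn\vp\lesssim\eps,\qquad\|\Lambda\vp\|_Y=o(1).
\]
\end{proposition}

\begin{proof}
Fix $b\in[\eps/4,\eps]$ and put $\vp=\mc M^+v$ with $v$ odd. The error in \eqref{Eq:Prof} is
\[
\mc E=\mc T(Q)-bz_2-(L_\eps+b\Lambda)\vp+\mc N_Q(\vp).
\]

\emph{Step 1: solving $\mc M\mc E=0$.} By Proposition \ref{Prop:Inter}, this equation reads
\[
(A+b\Lambda)v=F(v):=\mc M\mc T(Q)-\mc R\mc M^+v+\mc M\mc N_Q(\mc M^+v).
\]
By \eqref{Eq:TQ}, $\|F(0)\|_Y\lesssim\eps$. By \eqref{Eq:N}, the Lipschitz constant of $F$ on the ball $\tn v\leq C_0\eps$ is $O(\eps+C_0\eps^{1/4})$. In view of Lemma \ref{Lem:Free}(a), for $C_0$ large and then $\eps$ small, $(A+b\Lambda)^{-1}F$ is a contraction of this ball. Its fixed point $v$ depends continuously on $b$.

\emph{Step 2: $\|\Lambda\vp\|_Y=o(1)$.} We have $F(v)=\eps\mc M(qQ)+O_Y(\eps^{5/4})$, and the space $Y$ does not depend on $\eps$. Given $\kappa>0$, choose $F_1$ with $\hat F_1\in C_c^\infty(\R\setminus\{0\})$ and $\|\mc M(qQ)-F_1\|_Y\leq\kappa$. Then
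\[
\|(A+b\Lambda)(v-\eps A^{-1}F_1)\|_Y\leq\kappa\eps+o(\eps).
\]
Lemma \ref{Lem:Free}(a) gives $\|\Lambda v\|_Y\lesssim\kappa+o(1)$. As $\kappa$ is arbitrary, $\|\Lambda v\|_Y=o(1)$. Now $\mc M\Lambda\vp=\Lambda v-[\mc G,\Lambda]\vp$ and $\ell(\Lambda\vp)=O(\eps)$. The claim follows from \eqref{Eq:Comm} and \eqref{Eq:Coerc}.

\emph{Step 3: choice of $b$.} The error $\mc E$ is odd and lies in $\ker\mc M$. Hence $\mc E=\mu(b)z_2$, where $\mu(b)=\ell_2(\mc E)$ is continuous. Pair $\mc E$ with $z_2$. The terms $L_\eps\vp$, $b\Lambda\vp$ and $\mc N_Q(\vp)$ contribute $O(\eps^2)$, $o(\eps)$ and $O(\eps^{5/4})$, by Proposition \ref{Prop:Inter}, Step 2 and \eqref{Eq:N}. From \eqref{Eq:TQ} and \eqref{Eq:Int} we obtain
\[
\mu(b)=\tfrac\eps2-b+o(\eps).
\]
Thus $\mu$ vanishes at some $b=(\frac12+o(1))\eps$. For this $b$, equation \eqref{Eq:Prof} holds up to a polynomial. That polynomial is odd and $o(|x|)$, because $\mc T(\Theta)$ is bounded and $\Theta'\in H^{1+2s}$. So it is zero.
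\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}(i)]
We have $\|\Theta-Q\|_X\lesssim\eps^{1/2}$, so only smoothness is left. The map $u=e^{i\Theta(x/\la_T(t))}$ is a classical solution of \eqref{Eq:Flow} with two bounded space derivatives. Suppose $e^{i\Theta}$ lies in the H\"older--Zygmund space $C^r$ with $r>1$. Then $\big\||\delta_hu|^2\big\|_{C^r}\leq C\min\{1,|h|\}$, locally uniformly in time. Since $2s<1$, it follows that $\en(u)u\in C^r$. Duhamel's formula and $\|e^{-tA}\|_{C^r\to C^{r+s}}\lesssim1+t^{-1/2}$ give $e^{i\Theta}\in C^{r+s}$. We conclude by induction.
\end{proof}

\section{Stability of the profile}\label{Sec:Stab}

From now on $k=1$, and $\Theta,b$ are given by Proposition \ref{Prop:Prof}.

\subsection{The linearized evolution}
The linearized operator is
\[
\mc L:=D\mc T(\Theta)-b\Lambda=-(L_\eps+b\Lambda)+\mc P,\qquad\mc P:=D\mc T(\Theta)-D\mc T(Q).
\]
By Lemmas \ref{Lem:W} and \ref{Lem:N}, $\mc W_\eps$ and $\mc P$ are bounded from $X$ to $Y$, and $\|\mc P\psi\|_Y\lesssim\eps^{1/4}\tn\psi$. Lemma \ref{Lem:Free}(b) and Picard iteration therefore give a solution operator $S(\tau)$ for $\partial_\tau\psi=\mc L\psi$ on $X$.

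Let $e_1=\Theta'$ and $e_2=\Lambda\Theta$. The bounds of Proposition \ref{Prop:Prof}, which hold with $k=2$, show that
\begin{equation}\label{Eq:ej}
e_j\in X\cap V,\qquad\|e_j-z_j\|_Y=o(1).
\end{equation}
Differentiating \eqref{Eq:Prof} along translations and dilations gives $\mc Le_1=be_1$ and $\mc Le_2=2sb\,e_2$. The next result shows that these symmetry modes are the only instabilities.

\begin{proposition}\label{Prop:Decay}
For small $\eps$, all $\psi_0\in X$ and all $\tau\geq0$,
\[
\operatorname{dist}_X\big(S(\tau)\psi_0,\operatorname{span}\{e_1,e_2\}\big)\lesssim e^{-\eps\tau/80}\|\psi_0\|_X .
\]
\end{proposition}

\begin{proof}
By \eqref{Eq:ej}, $\ell_i(e_j)=\delta_{ij}+o(1)$. So there are linear combinations $\tilde\ell_i$ of $\ell_1,\ell_2$, with bounded coefficients, such that $\tilde\ell_i(e_j)=\delta_{ij}$. Put
\[
\psi=S(\tau)\psi_0,\qquad\psi_\perp=\psi-\sum_j\tilde\ell_j(\psi)e_j,\qquad v=\mc M\psi_\perp .
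\]
Then $\ell(\psi_\perp)=0$. By Lemma \ref{Lem:M}, $v$ and $\psi_\perp$ have comparable norms, both in $X$ and in $V$. Since the $e_j$ are eigenfunctions,
\[
\partial_\tau\psi_\perp=\mc L\psi_\perp-\sum_j\tilde\ell_j(\mc L\psi_\perp)e_j .
\]
We apply $\mc M$ and use Proposition \ref{Prop:Inter} and $\mc Mz_j=0$:
\[
\partial_\tau v+(A+b\Lambda)v=F:=-\mc R\psi_\perp+\mc M\mc P\psi_\perp-\sum_j\tilde\ell_j(\mc L\psi_\perp)\,\mc M(e_j-z_j).
\]
Here $F$ is continuous with values in $Y$, so \eqref{Eq:Energy} applies. The $\tilde\ell_j$ are given by test functions, whence $|\tilde\ell_j(\mc L\psi_\perp)|\lesssim\tn{\psi_\perp}$. Together with \eqref{Eq:ej} this gives $\|F\|_Y\leq o(1)\tn v$. For small $\eps$ we conclude that
\[
\tfrac d{d\tau}\|v\|_X^2\leq-\tfrac1{40}\tn v^2\leq-\tfrac\eps{40}\|v\|_X^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}(ii)}
We now fix $\eps$ and let constants depend on it. Choose $\tau_1$ so that the distance in Proposition \ref{Prop:Decay} is at most $\frac14\|\psi_0\|_X$ at $\tau=\tau_1$. Affine changes of variables act strongly continuously on $X$, and $e_1,e_2\in X$. Hence
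\begin{equation}\label{Eq:Taylor}
\Theta\big((1+\alpha_2)\cdot+\alpha_1\big)=\Theta+\alpha_1e_1+\alpha_2e_2+o_X(|\alpha|)\qquad\text{as }\alpha\to0 .
\end{equation}

\emph{One step.} Let $u=e^{i\theta}$ be the smooth solution. Suppose that at some time $t_j$,
\[
\theta(t_j,x_j+\la_j\,\cdot)=\Theta+\psi_j,\qquad\|\psi_j\|_X\leq\delta .
\]
Use the variables \eqref{Eq:Sim} based at $(t_j,x_j,\la_j)$ and write $\Psi=\Theta+\psi$. Then $\partial_\tau\psi=\mc L\psi+\mc N_\Theta(\psi)$. For small $\delta$, the estimates \eqref{Eq:Energy} and \eqref{Eq:N}, Gronwall's inequality and a continuity argument give
\[
\|\psi(\tau)\|_X\lesssim\|\psi_j\|_X,\qquad\|\psi(\tau)-S(\tau)\psi_j\|_X\lesssim\|\psi_j\|_X^2
\]
for $\tau\leq\tau_1$, as long as the solution exists. By \eqref{Eq:Besov}, $[u]\lesssim\|\theta\|_{s+1/2}$ stays bounded. So by Proposition \ref{Prop:LWP} the solution exists up to $\tau=\tau_1$. Let $t_{j+1}$ be the corresponding time.

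By the choice of $\tau_1$ and \eqref{Eq:Taylor}, if $\delta$ is small there is $\alpha\in\R^2$ with $|\alpha|\lesssim\|\psi_j\|_X$ and
\[
\big\|\Psi(\tau_1)-\Theta\big((1+\alpha_2)\cdot+\alpha_1\big)\big\|_X\leq\tfrac13\|\psi_j\|_X .
\]
Set $\la_{j+1}=\la_je^{-b\tau_1}/(1+\alpha_2)$ and $x_{j+1}=x_j-\alpha_1\la_{j+1}$. Then
\[
\theta(t_{j+1},x_{j+1}+\la_{j+1}\,\cdot)=\Theta+\psi_{j+1},\qquad\|\psi_{j+1}\|_X\leq\tfrac12\|\psi_j\|_X .
\]

\emph{Iteration.} Start from $(t_0,x_0,\la_0)=(0,0,1)$. We get $\|\psi_j\|_X\leq2^{-j}\delta$ and
\[
\la_i=\la_je^{-b\tau_1(i-j)}\big(1+O(2^{-j}\delta)\big),\qquad i\geq j .
\]
Summing the increments, we find that $t_j\to T<\infty$ and $x_j\to x_*$, with
\[
2sb\,(T-t_j)=\la_j^{2s}\big(1+O(2^{-j}\delta)\big),\qquad x_*-x_j=O(2^{-j}\delta\la_j).
\]
For $t\in[t_j,t_{j+1}]$ it follows that $\la_T(t)=\la_je^{-b\tau}(1+O(2^{-j}\delta))$. By \eqref{Eq:Taylor},
\[
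\|\theta(t,x_*+\la_T(t)\,\cdot)-\Theta\|_X\lesssim2^{-j}\lesssim(T-t)^\gamma,\qquad\gamma:=\frac{\log2}{2sb\tau_1}.
\]
Since $\Theta$ is not constant, $\|\partial_xu(t)\|_{L^\infty}\gtrsim1/\la_T(t)$ for $t$ near $T$, so $T$ is the blowup time. Finally, $\mc T(\Theta)(0)=0$ and \eqref{Eq:Point} give $|\partial_t\theta(t,x_*)|\lesssim(T-t)^{\gamma-1}$. Hence $\theta(t,x_*)=\theta_*+O((T-t)^\gamma)$ for some $\theta_*$. \qed

\section{Blowup in the full supercritical range}\label{Sec:All}

In this section $0<s<1$, $d>2s$ and $r=|x|$. Constants depend only on $d$ and $s$.

\subsection{The corotational equation}
By uniqueness, the solution in Theorem \ref{Thm:All} stays corotational, $u=(g\,\omega,h)$. In particular $u(t,0)=\pm p$, and so $u(t,0)=-p$ by continuity. With $A_1g:=\omega\cdot A(g\omega)$ we have
\[
\partial_tg+A_1g=\en(u)\,g .
\]
The operator $A_1$ obeys a maximum principle. If $\zeta\leq0$ is radial, smooth near $x\neq0$, and $\zeta(x)=0$, then
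\begin{equation}\label{Eq:MP}
A_1\zeta(x)=-\int\zeta(y)\,(\omega_x\cdot\omega_y)\,K(x-y)\,dy\geq0 .
\end{equation}
To see this, pair $y$ with its reflection in the hyperplane $x^\perp$. The kernel is larger on the side where $\omega_x\cdot\omega_y>0$.

Also $A_11\geq0$, so $A_1g\leq0$ at a negative minimum of $g$. On a compact time interval, let $C>\sup\en(u)$. Then $e^{-Ct}g$ cannot have a negative minimum at a positive time. Since $g$ vanishes at the origin and at infinity, we get $g\geq0$.

We can thus write $u=(\sin f\,\omega,\cos f)$ with $0\leq f\leq\pi$, where $f$ is smooth for $x\neq0$. Taking the product of \eqref{Eq:Flow} with $(\cos f\,\omega,-\sin f)$ gives
\begin{equation}\label{Eq:f}
\partial_tf=\mc T(f)-\beta\cos f,\qquad\beta(x):=\int\sin f(y)\,\tilde K(x,y)\,dy,
\end{equation}
where $\tilde K(x,y)=(1-\omega_x\cdot\omega_y)K(x-y)$.

\subsection{The gradient estimate}
For $0<\delta\leq\frac12$ we put
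\[
W=\delta+\sin f,\qquad F=\int_0^f\frac{d\vartheta}{\delta+\sin\vartheta}.
\]

\begin{lemma}\label{Lem:Bern}
There are $\delta,c>0$ and $L\geq1$ with the following property. Let $f:\R^d\to[0,\pi]$ be measurable, and smooth on $B_{2L}$. Suppose that $\partial_1F(0)=1$ and $|\nabla F|\leq m$ on $B_{2L}$, where $m(0)=1$ and $\|m-1\|_{C^2(B_{2L})}\leq c$. Then
\begin{equation}\label{Eq:Bern}
\partial_1\mc T(f)(0)-\cos f(0)\,\mc T(f)(0)\leq-c .
\end{equation}
\end{lemma}

\begin{proof}
We will take $c\leq\delta/4$, so that $|\nabla f|\leq2$ on $B_{2L}$. Put $\phi=f-f(0)$. The part $|h|>L$ of the integral defining $\mc T$ contributes $O(L^{-2s})$ to \eqref{Eq:Bern}, as one sees by moving the derivative of $f(x+h)$ onto the kernel. For the rest we use
\[
\partial_1f(0)=\delta+\sin f(0),\qquad\sin f(0)\cos\phi+\cos f(0)\sin\phi=\sin f .
\]
The part $|h|<L$ then contributes
\[
\mathrm{p.v.}\int_{B_L}\big[(\partial_1f-\delta)\cos\phi-\sin f\big]K
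=-\int_{B_L}NK+\mathrm{p.v.}\int_{B_L}(m-1)W\cos\phi\,K,
\]
where
\[
N:=(1-\cos\phi)\sin f+(m-\partial_1F)\,W\cos\phi .
\]
Since $W\cos\phi$ is Lipschitz and $m(0)=1$, the last principal value is at most $C_Lc$. It therefore suffices to find $\delta$ such that $\int_{B_L}NK$ has a positive lower bound independent of all large $L$. One then takes $L$ large and $c$ small.

Let $D\leq L$ be the largest radius with $|\phi|<\pi/3$ on $B_D$. On $B_D$ both terms of $N$ are nonnegative. Put $I=\int_{B_D}NK$. On all of $B_L$ we have $N\geq-3\delta$. Indeed, $N\geq0$ where $\cos\phi\geq0$, and where $\cos\phi=-a<0$,
\[
N\geq(1+a)\sin f-2ma(\delta+\sin f)\geq-2\delta-2|m-1|W .
\]
We need two lower bounds for $I$.

First, suppose $D<L$. Then $\phi(y_1)=\pm\pi/3$ for some $|y_1|=D$, and $\phi(y_2)=\pm\pi/6$, with the same sign, for some $y_2$ on the segment $[0,y_1]$. The ball $B_{1/20}(y_2)$ lies in $B_D$. On it, $f$ lies between $f(0)$ and $f(y_1)$, at distance at least $\pi/6-1/10$ from both. Since $0\leq f\leq\pi$, we get $N\gtrsim1$ there. Thus
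\begin{equation}\label{Eq:I1}
I\gtrsim D^{-d-2s}.
\end{equation}

Second, $0\leq F\leq l$, where $l:=\int_0^\pi(\delta+\sin\vartheta)^{-1}d\vartheta\lesssim\log(1/\delta)$. Suppose $D\geq\sqrt d\,l$. On the cube $(-l,l)^d$ we have $N\geq\frac\delta2(m-\partial_1F)\geq0$, and $\int_{-l}^l(m-\partial_1F)\,dy_1\geq\frac34l$. Thus
\begin{equation}\label{Eq:I2}
I\gtrsim\delta\,l^{-2s}.
\end{equation}

Let $L\geq\sqrt d\,l$. If $D<\sqrt d\,l$, then \eqref{Eq:I1} implies \eqref{Eq:I2}. So \eqref{Eq:I2} always holds, which settles the case $D=L$. If $D<L$, then $\int_{B_L}NK\geq I-C\delta D^{-2s}$. By \eqref{Eq:I1}, the quantity $\frac12I-C\delta D^{-2s}$ can be negative only if $D^d\gtrsim1/\delta$. Therefore
\[
\int_{B_L}NK\geq c_1\delta\,l^{-2s}-C_1\delta^{1+\frac{2s}d},
\]
and this is positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of \eqref{Eq:Grad}]
We have $|\nabla u|^2=|\nabla f|^2+(d-1)r^{-2}\sin^2f$. By scaling and time translation, it is enough to show that $|\nabla F(1,x_1)|\lesssim1$ if $T>1$ and $|x_1|\geq2$.

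On $[0,1]\times\overline{B_1(x_1)}$ let $\eta=t^{\frac1{2s}}(1-|x-x_1|^2)$. Let $M$ be the maximum of $\eta|\nabla F|$, attained at $(t_0,x_0)$, and suppose that $M$ is large. Write $\eta_0=\eta(t_0,x_0)\leq1$ and $P=M/\eta_0$. On $B_{\eta_0/4}(x_0)$ we have $\eta(t_0,\cdot)\geq\eta_0/2$, and hence $|\nabla F|\leq2P$.

Choose the first axis along $\nabla F(t_0,x_0)$. The function $m(y)=\eta_0/\eta(t_0,x_0+y/P)$ satisfies $\|m-1\|_{C^2(B_{2L})}\lesssim1/M$. So Lemma \ref{Lem:Bern} applies to $f(t_0,x_0+y/P)$. At $(t_0,x_0)$ it gives
\[
\partial_1\big(\mc T(f)/W\big)=W^{-1}\big(\partial_1\mc T(f)-P\cos f\,\mc T(f)\big)\leq-\tfrac c2P^{1+2s}.
\]

Next we estimate $\beta$. For $|x|\geq\frac12$ and $|z|\leq\frac14$, the function $\tilde K(x,x+z)$ and its gradient in $x$ are $O(|z|^{2-d-2s})$. Thus $|\beta(x_0)|\lesssim1$. To bound $\nabla\beta$, split the integral smoothly at $|z|\sim\eta_0/8$. In the inner part differentiate at fixed $z=y-x$, and in the outer part at fixed $y$. This gives $|\nabla\beta(x_0)|\lesssim P+\eta_0^{-1-2s}\lesssim P\eta_0^{-2s}$. By \eqref{Eq:f},
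\[
\partial_t|\nabla F|(t_0,x_0)\leq-\tfrac c2P^{1+2s}+CP\eta_0^{-2s}.
\]
On the other hand, at the maximum $\partial_t|\nabla F|\geq-P/(2st_0)\geq-P\eta_0^{-2s}/(2s)$. Hence $M=P\eta_0\lesssim1$.
\end{proof}

\subsection{Shrinking of the core}

\begin{proposition}\label{Prop:Half}
There are $\kappa\in(0,1)$ and $L_0>0$ with the following property. Suppose that $L_0\leq t_1<T$ and that $f\leq\kappa$ for $r\geq1$, $0\leq t\leq t_1$. Then $f(t_1,\cdot)\leq\kappa$ for $r\geq\frac12$.
\end{proposition}

\begin{proof}
Put $v=u-p$. All times below lie in $(0,t_1]$.

\emph{Step 1: decay outside the core.} For $-2s<\alpha<d$ we have $A_1r^{-\alpha}=\nu(\alpha)r^{-\alpha-2s}$, where
\[
\nu(\alpha)=2^{2s}\,\frac{\Gamma(\frac{1+\alpha+2s}2)\,\Gamma(\frac{d+1-\alpha}2)}{\Gamma(\frac{1+\alpha}2)\,\Gamma(\frac{d+1-\alpha-2s}2)}.
\]
This follows from the Fourier transform of $x_j|x|^{-\alpha-1}$, see \cite[Ch.~III, \S3]{Stein}, and analytic continuation in $\alpha$. In particular, $\nu:=\min\{\nu(d-s),\nu(-s),1\}$ is positive.

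Let $2\leq|x|\leq t^{\frac1{2s}}$. By \eqref{Eq:Grad} and the hypothesis, $|u(x)-u(y)|\lesssim\min\{\kappa,|x-y|/|x|\}$ for all $|y|\geq1$. Hence $\en(u)\lesssim(\kappa^{2-2s}+r^{-d})r^{-2s}$. We fix $\kappa$ small and $R_1\geq2$ large, so that
\begin{equation}\label{Eq:Pot}
\en(u)\leq\tfrac\nu2r^{-2s}\qquad\text{for }R_1\leq r\leq t^{\frac1{2s}}.
\end{equation}
Consider the barrier
\[
B=(r/R_1)^{s-d}+r^s(\nu t)^{-\frac12}.
\]
In the region $\Omega=\{R_1<r<(\nu t)^{\frac1{2s}}\}$ we have $\frac1{2t}<\frac\nu2r^{-2s}$, and therefore $(\partial_t+A_1-\en(u))B>0$. Outside $\Omega$ we have $B\geq1\geq g$. If $\vartheta=\sup g/B$ exceeded $1$, it would be attained in $\Omega$. At that point \eqref{Eq:MP} would give $(\partial_t+A_1-\en(u))(g-\vartheta B)\geq0$, which is false. So $g\leq B$. Since $|v|\lesssim g$ for $r\geq1$, we obtain
\begin{equation}\label{Eq:Decay}
|v|\lesssim r^{s-d}+r^st^{-\frac12}\qquad\text{for all }r>0 .
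\end{equation}

\emph{Step 2: localization.} Let $R\geq8R_1$. Let $\chi=\chi_0(x/R)$, where $\chi_0$ is a smooth cutoff that equals $1$ on $B_1$ and is supported in $B_2$. We claim that $J:=A(\chi v)-\chi Av$ satisfies
\begin{equation}\label{Eq:J}
\|J\|_{L^2}\lesssim R^{-\frac d2-s}\qquad\text{for }t\geq2R^{2d}.
\end{equation}
Set $\tilde v(t',y)=R^{d-s}v(R^{2s}t',Ry)$. When $t=R^{2s}t'\geq R^{2d}$, we have $t^{\frac1{2s}}\geq8R$, and \eqref{Eq:Decay} gives $|\tilde v|\lesssim|y|^{s-d}+|y|^s$.

We use the following case of \cite[Theorem 1.3]{FR}. If $(\partial_t+A)z=G$ in $(-1,0)\times B_1$, then
\[
\sup_{-1/2<t<0}\|z(t)\|_{C^s(B_{1/2})}\lesssim\|z\|_{L^\infty((-1,0)\times\R^d)}+\|G\|_{L^\infty((-1,0)\times B_1)} .
\]
Let $z$ be one of the first $d$ components of $\tilde v$, multiplied by the indicator function of $\{\frac18<|y|<8\}$. Then $z$ is bounded. On $\{\frac14<|y|<6\}$ so is $(\partial_{t'}+A)z$, by \eqref{Eq:Pot} and because the discarded part of $\tilde v$ is integrable against the kernel. Hence these components are bounded in $C^s$ on $\{\frac12\leq|y|\leq4\}$. The same holds for the last component, since $h=\sqrt{1-g^2}$ and $g\leq\kappa$ there.

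Now
\[
R^{d+s}J(Ry)=\mathrm{p.v.}\int\big(\chi_0(y)-\chi_0(y')\big)\,\tilde v(y')\,K(y-y')\,dy' .
\]
For $\frac34\leq|y|\leq3$ we subtract $\tilde v(y)A\chi_0(y)$ and use the H\"older bound, noting that $1+s>2s$. For other $y$ the integrand vanishes near $y'=y$, and the pointwise bound on $\tilde v$ suffices. In all cases the integral is $O((1+|y|)^{-d-2s})$. This proves \eqref{Eq:J}.

\emph{Step 3: decay of the localized energy.} Let $t\geq2R^{2d}$. Put $w=\chi v$, $E_R=\frac12\langle Aw,w\rangle$ and
\[
H:=-Aw+\chi\,\en(u)\,u=\partial_tw-J .
\]
Since $u\cdot\partial_tw=0$,
\[
E_R'=-\langle H,H+J\rangle\leq-\tfrac12\|H\|_{L^2}^2+\tfrac12\|J\|_{L^2}^2 .
\]
We also have $\langle Aw,\Lambda w\rangle=(2s-d)E_R$ and $u\cdot\Lambda w=\frac12|v|^2\Lambda\chi$. By \eqref{Eq:Grad}, $|\Lambda w|\lesssim1$. Using \eqref{Eq:Pot} and \eqref{Eq:Decay}, we find
\[
(d-2s)E_R=\langle H,\Lambda w\rangle-\frac12\int\chi\,(\Lambda\chi)\,\en(u)\,|v|^2\lesssim R^{\frac d2}\|H\|_{L^2}+R^{-d}.
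\]
As $d>2s$, these estimates and \eqref{Eq:J} combine to
\[
R^dE_R'\leq-cE_R^2+CR^{-2s}.
\]
Whatever the initial value, this inequality forces $E_R\lesssim R^{-s}$ after a time $R^{d+s}$. So $E_R(t_1)\lesssim R^{-s}$ if $t_1\geq3R^{2d}$.

Suppose that $f(t_1,x)>\kappa$ for some $\frac12\leq|x|\leq1$. By \eqref{Eq:Grad}, $|w|\gtrsim\kappa$ on a ball of radius comparable to $\kappa$. The Sobolev inequality $\|w\|_{L^{2d/(d-2s)}}^2\lesssim E_R$ then gives $E_R(t_1)\gtrsim\kappa^{2+d-2s}$. This is impossible for large $R$. We fix such an $R$ and take $L_0=3R^{2d}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:All}}
Let $\rho>0$. Suppose that $f(t,x)>\kappa$ at a point with $t\geq\rho^{2s}$ and $|x|\geq\rho$. As above, \eqref{Eq:Grad} and the Sobolev inequality give $E(u_0)\geq E(u(t))\gtrsim\rho^{d-2s}$. So if we choose $\rho^{d-2s}=C_2E(u_0)$ with $C_2$ large, then $f\leq\kappa$ for $r\geq\rho$ and $\rho^{2s}\leq t<T$.

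Define $t_0=\rho^{2s}$ and $t_{j+1}=t_j+L_0(2^{-j}\rho)^{2s}$. We apply Proposition \ref{Prop:Half} to the solution restarted at $t_j$ and rescaled by $2^{-j}\rho$. By induction,
\[
f\leq\kappa\qquad\text{for }r\geq2^{-j}\rho,\quad t_j\leq t<T .
\]
Let $t_\infty=\lim t_j\lesssim\rho^{2s}$. If $T>t_\infty$, then $f(t_\infty,x)\leq\kappa$ for all $x\neq0$. This contradicts the continuity of $u$ and $u(t_\infty,0)=-p$. Hence
\[
T\leq t_\infty\lesssim E(u_0)^{\frac{2s}{d-2s}},
\]
and the gradient is unbounded as $t\to T$ by Proposition \ref{Prop:LWP}. \qed

\appendix
\section{Local well-posedness}\label{App}

\begin{proof}[Proof of Proposition \ref{Prop:LWP}]
Let $v=u-p$ and let $j>\frac d2+2$ be an integer. The product inequality in $H^j$ and the Cauchy--Schwarz inequality in $h$ give
\[
\Big\|\int\delta_hv\cdot\delta_hw\,K\,dh\Big\|_{H^j}\lesssim[v]\,\|w\|_{H^{j+s}}+[w]\,\|v\|_{H^{j+s}} .
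\]
Moreover $[v]\lesssim\|v\|_{H^{j+s}}$. Hence $v\mapsto\en(u)u$ maps $H^{j+s}$ to $H^j$ and is Lipschitz on bounded sets. Since $\|e^{-tA}\|_{H^j\to H^{j+s}}\lesssim1+t^{-1/2}$, a contraction argument gives a unique maximal solution in $H^{j+s}$.

From $A|u|^2=2u\cdot Au-2\en(u)$ we see that $z=|u|^2-1$ solves $\partial_tz+Az=2\en(u)z$ with $z(0)=0$. Hence $|u|=1$, and $\frac d{dt}E(u)=-\|\partial_tu\|_{L^2}^2$. Finally,
\[
\|\en(u)u\|_{H^j}\lesssim\big([u]+[u]^2\big)\|v\|_{H^{j+s}} .
\]
By the singular Gronwall inequality, $\|v\|_{H^{j+s}}$ stays bounded on every bounded time interval on which $[u]$ is bounded. This proves the blowup criterion and shows that the maximal time does not depend on $j$. Smoothness in time follows from the equation.
\end{proof}

\end{document}
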